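# A short proof of the traversal and deque bounds for Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalermsook, Gupta, Jiamjitrak, Obscura Acosta, Pareek and Yingchareonthawornchai bounded the cost of the Greedy binary search tree, started from any initial tree, on preorder, postorder and deque sequences. We derive all three bounds from one elementary lemma, with a short argument for each. For the traversals, the idea is to discard the last touch of every key. For the deque, it is to order the keys by deletion time. Two classical counting bounds are used, and the appendix proves both, so the paper is self-contained.

## 1. The theorem and what is new

Greedy is the online geometric binary search tree (BST) algorithm of Demaine et al. [5], based on proposals of Lucas and Munro. Let $\alpha$ be the inverse Ackermann function. We prove the main theorem of [1].

**Theorem.** From any initial tree, Greedy serves

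1. the preorder sequence of any BST on $[n]$ at cost $O(n2^{\alpha(n)})$;
2. the postorder sequence of any BST on $[n]$ at cost at most $9n$;
3. any $m\ge n$ operations InsertMin, InsertMax, DeleteMin, DeleteMax at cost $O(m\alpha(n))$.

In part 3, $n$ bounds the number of keys in the tree at any one time. This is also how $n$ is used in [1] (the step "$n\ge k_i$" in its Section 5.2). Part 2 is stated in [1] as $O(n)$.

**Previous results.** Before [1], the best bounds were $n2^{\alpha(n)^{O(1)}}$ for the traversals [2] and $O(m2^{\alpha(m,m+n)}+n)$ for the deque [3]. A linear preorder bound is known if the initial tree may be preprocessed [2].

Later work showed that Greedy costs $n2^{O(k^2)+(1+o(1))\alpha(n)}$ on permutations avoiding a pattern of length $k$ [4], and that it is $O(\log\log n)$-competitive [9]. A different online BST has linear cost on all inputs avoiding a fixed pattern [6]. None of these results implies the theorem. To my knowledge, its bounds are still the best known for Greedy with an arbitrary initial tree, and [1] contains their only proof.

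**What is new.** The contribution is the proof; the asymptotic bounds are unchanged.

- **Traversals.** The proof in [1] sorts the touches into four classes. It then proves eight pattern-avoidance statements about these classes, using three "capture" statements. We use one trimming step for both traversals. After it, each key is left with at most two touches in a postorder, and a single forbidden configuration handles preorders.
- **Deque.** The proof in [1] imports a reduction to "concentrated" sequences from [3], forms phases whose lengths depend on the current size, and bisects the keys in each phase. We order the keys by deletion time. This removes the reduction and the bisection, and fixed-length batches suffice.

Lemma 1 below is the hiding, or capture, principle of [2, 3], which [1] also uses. The two forbidden configurations also appear in [1].

## 2. Preliminaries

### Greedy

Each key $b$ in the tree has a stamp $h(b)$, the last time it was touched. The initial tree is encoded by stamps $h(b)\le0$, and we allow these to be arbitrary.

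To search for $x_t$ at time $t=1,2,\dots$, Greedy touches $x_t$ and every other key $c$ such that

$$h(c)>h(b)\quad\text{for every key } b\ne c \text{ in the closed interval between } x_t \text{ and } c. \tag{1}$$

This is the usual empty-rectangle rule. All touched keys then receive stamp $t$.

We use the model of [1, 3] for updates. Deleting the minimum or maximum $x_t$ is a search followed by its removal. Inserting a new minimum or maximum $x_t$ touches just $x_t$.

Write $T_t$ for the set of keys touched at time $t$. The cost is $\sum_t|T_t|$.

**Lemma 1.** Let $s<t$, and let $b<d$ belong to $T_s\cup\{-\infty,\infty\}$, neither being deleted before time $t$. If a key in the open interval $(b,d)$ is touched at time $t$, then $x_u\in(b,d)$ for some time $u\in(s,t]$.

*Proof.* Let $u$ be the first time after $s$ at which some key $c\in(b,d)$ is touched, so $u\le t$. If $x_u\le b$, then just before time $u$ we have $h(c)\le s\le h(b)$, contradicting (1). The case $x_u\ge d$ is symmetric. ∎

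### Two classical counting bounds

Consider a list of $M$ subsets of an ordered set of size $N$. Its *weight* is the sum of the sizes of the sets. Call the list

- *4-free* if there are no $a<b<c<d$ with $b,d$ in one set and $a,c$ in a later set;
- *5-free* if there are no $a<b<c<d<e$ with $b,d$ in one set and $a,c,e$ in a later set.

**Fact.** A 4-free list has weight $O((M+N)\alpha(N))$. A 5-free list has weight $O((M+N)2^{\alpha(N)})$.

These are the matrix forms of the Davenport–Schinzel bounds of orders 3 and 4 [7, 8, 11]. Both are quoted without proof in [1]. The appendix proves them.

## 3. Traversals

Suppose the keys $p,q,z$ are searched in this order.

- In a preorder, $z<p<q$ is impossible. Indeed, $z$ would lie in the left subtree of $p$, and that subtree is listed immediately after $p$.
- In a postorder, $q<z<p$ is impossible. Indeed, $p$, and hence $z$, would lie in the right subtree of $q$, and that subtree is listed before $q$.

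We use nothing else about the two orders.

**Trimming.** Cut each $T_t$ into two *halves*: the keys $\le x_t$ and the keys $>x_t$. Discard the last touch of every key. Then, from each half, discard the two smallest remaining keys and the largest remaining key (all of them, if fewer than three remain).

This discards at most $n+3\cdot2n=7n$ touches. The others *survive*. Below, $H$ always denotes a half before trimming.

**Lemma 2.** Let $H$ be a half of $T_t$.

(a) If $p$ is searched at a time $u\le t$ and $\min H<p<\max H$, then a key smaller than $p$ and a key larger than $p$ are searched during $(u,t]$.

(b) If $e$ survives in $H$, then some key $z$ with $\min H<z<e$ is searched after time $t$.

*Proof.* (a) The key $x_t$ is not strictly between two keys of $H$, so $u<t$. Apply Lemma 1 to $(-\infty,p)$ and to $(p,\infty)$.

(b) By the trimming rule, $H$ contains keys $f<g<e$ such that $g$ is touched again after time $t$. Apply Lemma 1 to $(f,e)$. ∎

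**Proof of part 1 (preorder).** List the survivor sets of the $2n$ halves in time order. By the Fact, it suffices to show that this list is 5-free.

Suppose that $a<b<c<d<e$, where $b,d$ survive in a half of $T_s$ and $a,c,e$ survive in a later half, belonging to $T_t$. The two halves of one set do not interleave, so $s<t$. Then:

- by Lemma 1, some $p\in(b,d)$ is searched by time $t$;
- by Lemma 2(a), some $q>p$ is searched after $p$ and by time $t$;
- by Lemma 2(b), some $z<a$ is searched after time $t$.

So $p,q,z$ are searched in this order and $z<p<q$, which is impossible. ∎

**Proof of part 2 (postorder).** We show that each key survives at most twice, so the cost is at most $7n+2n$.

Suppose that $e$ survives at times $r<s<t$, and let $H$ be the half of $T_t$ containing $e$. Then:

- A key larger than $e$ is touched at time $s$. By Lemma 1 for $(e,\infty)$, some $p>e$ is searched during $(r,s]$.
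- Let $q$ be the smallest key searched during $(s,t]$. Since $\min H<e$, Lemma 1 for $(-\infty,e)$ gives $q<e$. Lemma 2(a) and the minimality of $q$ now force $q\le\min H$.
- By Lemma 2(b), some $z$ with $\min H<z<e$ is searched after time $t$.

So $p,q,z$ are searched in this order and $q<z<p$, which is impossible. ∎

## 4. Deques

**Proof of part 3.** Regard a reinserted key as a new key, and imagine emptying the tree by DeleteMin operations at the end. Call a key *left* if it is removed by DeleteMin, and *right* otherwise. Order the left keys by deletion time, and write $\prec$ for this order.

We claim that the sets $T_t$, restricted to left keys, form a 4-free list under $\prec$. Suppose that $a\prec b\prec c\prec d$, with $b,d\in T_s$, $a,c\in T_t$ and $s<t$. The key $a$ is not deleted before time $t$, so $b,c,d$ are all in the tree just after time $t$. They later leave as minima in that order, so $b<c<d$. By Lemma 1, some operation during $(s,t]$ acts on a key strictly between $b$ and $d$. But $b$ and $d$ are present throughout this period, so that key is neither the minimum nor the maximum. This contradiction proves the claim. The same holds for right keys by symmetry.

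Now cut the sequence into $\lceil m/n\rceil$ batches of at most $n$ consecutive operations. A batch involves at most $2n$ keys, so by the Fact it costs $O(n\alpha(2n))=O(n\alpha(n))$. The total is $O(m\alpha(n))$. ∎

This completes the proof of the theorem.

## Appendix. Proof of the Fact

This is the standard block recursion for Davenport–Schinzel bounds [8, 10]. Taking a power of the Ackermann value as the block length follows Pettie [12]. No novelty is claimed here.

Put $A_1(j)=2j$, $A_i(1)=2$, and $A_i(j)=A_{i-1}(A_i(j-1))$ for $i,j\ge2$. These values are even and nondecreasing in both arguments, and $A_2(j)=2^j$. Let $\alpha(N)=\min\{i:A_i(3)\ge N\}$. The usual definitions of $\alpha$ agree up to an additive constant.

Put $\gamma_1=4$ and $\gamma_i=2\gamma_{i-1}+6i+7$, so that $\gamma_i=O(2^i)$. The Fact is the case $i=\alpha(N)$, $j=3$ of the following statement.

**Proposition.** Consider a $k$-free list of $M$ subsets of $[N]$.

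(a) If $k=4$ and $N\le A_i(j)$, its weight is at most $3i\,(M+j(N-1))$.

(b) If $k=5$ and $N\le A_i(j)^2$, its weight is at most $\gamma_i\,(M+j^2(N-1))$.

*Proof.* We prove (a) and then (b), each by induction on $i$ and then on $j$. The two inductions share their setup.

**Base cases.** If $j=1$, then $N\le2$ in (a) and $N\le4$ in (b), and the bounds are immediate.

Let $i=1$. A set $\{y_1<\dots<y_\ell\}$ *marks* those pairs $(y_r,y_{r+k-3})$ that use neither $y_1$ nor $y_\ell$. It marks at least $\ell-k+1$ pairs. No pair is marked by two sets: it would serve as $(b,c)$ in the forbidden configuration when $k=4$, and as $(b,d)$ when $k=5$. So the weight is at most $(k-1)M+N(N-1)/2$. This suffices, since $N\le2j$ in (a) and $N\le4j^2$ in (b).

**Setup for $i,j\ge2$.** Let $B=A_i(j-1)$. Cut $[N]$ into $N'$ consecutive blocks of length $B^{k-3}$, the last possibly shorter. Then

$$N'\le N\le A_{i-1}(B)^{k-3},\qquad B^{k-3}(N'-1)\le N-1. \tag{2}$$

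Call a set *global* if it meets at least two blocks, and let $G$ be the number of global sets. Apply the case $(i,j-1)$ inside each block. The nonglobal sets then have total weight at most

$$3i\,\bigl(M-G+(j-1)(N-1)\bigr)\ \text{ in (a)},\qquad \gamma_i\,\bigl(M-G+(j-1)^2(N-1)\bigr)\ \text{ in (b)}.$$

It remains to bound the weight of the global sets by $3i(G+N-1)$ in (a), and by $\gamma_i(G+j(N-1))$ in (b).

A *part* is a nonempty intersection of a global set with a block. Each global set has a first part, a last part, and possibly middle parts. Replacing each global set by the set of blocks it meets preserves $k$-freeness. So, by (2) and the case $(i-1,B)$, the number $P$ of parts satisfies

$$P\le3(i-1)(G+N-1)\ \text{ in (a)},\qquad P\le\gamma_{i-1}(G+N-1)\ \text{ in (b)}.$$

**Step for (a).** Remove the maximum of every part, and the minimum of every first or last part. This removes at most $P+2G$ elements, including every occurrence of the value $1$.

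- No value $b$ remains in two non-last parts. Otherwise the later set supplies $a<b$ and some $c>b$ in the block, while the earlier set supplies $b$ and some $d$ beyond the block.
- No value $c$ remains in two last parts. Otherwise the earlier set supplies $b,d$ in the block with $b<c<d$, while the later set supplies $c$ and some $a$ before the block.

So the global weight is at most $P+2G+2(N-1)\le3i(G+N-1)$.

**Step for (b).** The first parts in any one block form a 4-free list, because the later set of a violation would also supply an element $e$ beyond the block. Symmetrically, the last parts in a block are 4-free when the order of the values is reversed. Since $B$ is even,

$$B^2\le2^B\le A_i(A_{i+1}(j-1))=A_{i+1}(j).$$

Applying (a) in each block therefore bounds the total weight of the first and last parts by $6(i+1)(G+j(N-1))$.

Remove the minimum and maximum of every middle part. No value $c$ remains in two middle parts. Otherwise the earlier set supplies $b,d$ in the block with $b<c<d$, while the later set supplies $c$ and elements $a,e$ on the two sides of the block. Hence the middle parts have weight at most $2P+N-1$.

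The global weight is thus at most

$$(2\gamma_{i-1}+6i+7)\,(G+j(N-1))=\gamma_i\,(G+j(N-1)).\qquad∎$$

## References

1. P. Chalermsook, M. Gupta, W. Jiamjitrak, N. Obscura Acosta, A. Pareek, S. Yingchareonthawornchai. Improved pattern-avoidance bounds for Greedy BSTs via matrix decomposition. SODA 2023. arXiv:2211.04112.
2. P. Chalermsook, M. Goswami, L. Kozma, K. Mehlhorn, T. Saranurak. Pattern-avoiding access in binary search trees. FOCS 2015. arXiv:1507.06953.
3. P. Chalermsook, M. Goswami, L. Kozma, K. Mehlhorn, T. Saranurak. Greedy is an almost optimal deque. WADS 2015. arXiv:1506.08319.
4. P. Chalermsook, S. Pettie, S. Yingchareonthawornchai. Sorting pattern-avoiding permutations via 0–1 matrices forbidding product patterns. SODA 2024. arXiv:2307.02294.
5. E. D. Demaine, D. Harmon, J. Iacono, D. Kane, M. Pătraşcu. The geometry of binary search trees. SODA 2009.
6. A. Dürr, A. Merino, K. Węgrzycki, S. Yingchareonthawornchai. Optimal pattern-avoidance bounds for binary search trees. arXiv:2611.20088, 2026.
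7. Z. Füredi, P. Hajnal. Davenport–Schinzel theory of matrices. *Discrete Mathematics* 103, 1992.
8. S. Hart, M. Sharir. Nonlinearity of Davenport–Schinzel sequences and of generalized path compression schemes. *Combinatorica* 6, 1986.
9. M. Lewenstein. Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.
10. G. Nivasch. Improved bounds and new techniques for Davenport–Schinzel sequences and their generalizations. *Journal of the ACM* 57, 2010.
11. S. Pettie. Generalized Davenport–Schinzel sequences and their 0–1 matrix counterparts. *Journal of Combinatorial Theory, Series A* 118, 2011.
12. S. Pettie. Sharp bounds on Davenport–Schinzel sequences of every order. *Journal of the ACM* 62, 2015.
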